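\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
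\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Opw}[1]{\mathrm{Op}^W(#1)}
\newcommand{\Opt}[1]{\mathrm{Op}_t(#1)}
\DeclareMathOperator{\dist}{dist}

\title{Generic transporters for quantum harmonic oscillators\\ in any dimension and with arbitrary frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\im\pa_tu=H_\nu u+V(\omega t,x,D)u$ on $\R^d$, $d\geq1$, where $H_\nu$ is the harmonic oscillator with frequencies $\nu_1,\dots,\nu_d>0$ and $V$ is a selfadjoint classical pseudodifferential operator of order $0$, periodic or quasi-periodic in time. We determine all pairs $(\nu,\omega)$ for which the Sobolev norm of index $r$ can grow at the maximal rate $t^r$. If $\nu\cdot k\in\omega\cdot\Z^n$ for some nonzero vector $k$ of nonnegative integers, this rate is attained for an open and dense set of perturbations and, for each of them, by an open and dense set of initial data. Otherwise every solution is $o(t^r)$, for every perturbation. No Diophantine condition is imposed. We also show that for every $\nu$ and every period, a generic time periodic perturbation produces unbounded orbits. Generic growth was previously known for isotropic oscillators in dimensions $1$ and $2$, forced at their own period.
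\end{abstract}

\section{Introduction and main result}

The subject of this paper is the forced quantum harmonic oscillator
\begin{equation}\label{eq}
\im\pa_tu=H_\nu u+V(\omega t,x,D)u,\qquad H_\nu:=\frac12\sum_{j=1}^d\nu_j(-\pa_{x_j}^2+x_j^2),\qquad x\in\R^d .
\end{equation}
Here $\nu\in(0,\infty)^d$, $\omega\in\R^n\setminus\{0\}$, and $V(\varphi,x,D)$ is a bounded selfadjoint operator depending on $\varphi\in\T^n=(\R/2\pi\Z)^n$. The $L^2$ norm is conserved. The transfer of energy to high modes is measured in the spaces $\cH^r$ with norms
\[
\norm{u}_r:=\norm{H_0^ru}_{L^2},\qquad H_0:=\tfrac12(-\Delta+|x|^2).
\]
In the terminology of Maspero \cite{Mas19,Mas22}, $V$ is a \emph{transporter} if, for some $r>0$, some solution in $\cH^r$ satisfies $\limsup_{t\to+\infty}\norm{u(t)}_r=\infty$. It is a \emph{universal transporter} if all nonzero solutions do. When $V$ is pseudodifferential of order $0$, the fastest possible growth is $t^r$ \cite{Del,MaRo}.

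Maspero \cite{Mas23} proved that for $d=n=1$ and $\nu=\omega=1$ there is an open and dense set of classical symbols of order $0$ for which some solution grows like $t^r$. Langella, Maspero and Rotolo \cite{LMR} obtained the same conclusion for $d=2$, $\nu=(1,1)$, $\omega=1$. Their argument uses Peixoto's theorem on surfaces and is tied to $d=2$. Two questions remain.
\begin{itemize}
\item[(Q1)] Are transporters generic in dimension $d\geq3$?
\item[(Q2)] Which frequencies $(\nu,\omega)$ allow growth at the rate $t^r$, and for which of them is it generic?
\end{itemize}
We answer both. Let us say that $(\nu,\omega)$ has a \emph{sum resonance} if
\begin{equation}\label{res}
\nu\cdot k+\omega\cdot\ell=0\qquad\text{for some }k\in\N_0^d\setminus\{0\},\ \ \ell\in\Z^n .
\end{equation}
We prove, in every dimension, that growth at the rate $t^r$ is generic when \eqref{res} holds and impossible when it fails. A single relation \eqref{res} is enough, whatever the other arithmetic properties of the frequencies.

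\subsection{Main result}

We write $z=(x,\xi)\in\R^{2d}$, identify $z$ with $x+\im\xi\in\C^d$, and denote by $\Sp$ the unit sphere. For $\mu\in\R^d$ and $\theta\in\T^d$ put
\[
h_\mu(z):=\frac12\sum_j\mu_j|z_j|^2,\qquad \phi^\theta(z):=(e^{-\im\theta_1}z_1,\dots,e^{-\im\theta_d}z_d).
\]
The notation $h_0:=|z|^2/2$ is reserved for the symbol of $H_0$. The Poisson bracket is $\{f,g\}:=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$, and $\phi^{t\mu}$ is the Hamiltonian flow of $h_\mu$.

Throughout, $\chi\in C^\infty(\R,[0,1])$ is a fixed even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. We set $\eta(z):=1-\chi(|z|^2)$. We denote by $\cP\simeq C^\infty(\Sp)$ the space of smooth functions on $\R^{2d}\setminus\{0\}$ that are positively homogeneous of degree $0$, with the Hilbert norms $|f|_j:=\norm{f}_{H^j(\Sp)}$. Finally we fix an integer $\kappa$ with
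\[
\kappa\geq0\ \text{ if }n=1,\qquad \kappa\geq n/2\ \text{ if }n\geq2 .
\]

\begin{definition}\label{def:symbols}
$(i)$ For $\rho\in\R$, $S^\rho$ is the Fr\'echet space of $f\in C^\infty(\R^{2d})$ with finite seminorms
\[
\wp^\rho_j(f):=\sum_{|\alpha|\leq j}\sup_z\,(1+|z|^2)^{-\rho+|\alpha|/2}|\pa^\alpha f(z)|,\qquad j\in\N_0 .
\]
$(ii)$ The space $\sX$ of \emph{classical symbols of order $0$} consists of the real valued $v\in C^\kappa(\T^n,S^0)$ for which there exist $v_0\in C^\kappa(\T^n,\cP)$ and $\delta\in(0,1]$ with $v-\eta v_0\in C^0(\T^n,S^{-\delta})$. The function $v_0$ is the \emph{principal symbol} of $v$. We give $\sX$ the topology of $C^\kappa(\T^n,S^0)$.
\end{definition}

For $n=1$ and $\kappa=0$ this is the setting of \cite{Mas23,LMR}. In \eqref{eq} we take $V(\varphi,x,D)=\Opw{v(\varphi,\cdot)}$, the Weyl quantization of a symbol $v\in\sX$, and we write the solution as $u(t)=U_v(t)u_0$. The \emph{resonant average} of $v_0$ is
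\begin{equation}\label{av}
\la v_0\ra(z):=\lim_{L\to\infty}\frac1L\int_0^Lv_0(\omega t,\phi^{\nu t}z)\,\di t .
\end{equation}
To the frequencies we attach a lattice, a compact group, its Lie algebra, and a cone:
\begin{align*}
\Lambda&:=\{k\in\Z^d:\ \nu\cdot k\in\omega\cdot\Z^n\},& G&:=\{\theta\in\T^d:\ e^{\im k\cdot\theta}=1\ \ \forall k\in\Lambda\},\\
\fg&:=\{\mu\in\R^d:\ \mu\cdot k=0\ \ \forall k\in\Lambda\},& \cM&:=\{z\neq0:\ h_\mu(z)=0\ \ \forall\mu\in\fg\}.
\end{align*}
We shall see that $\la v_0\ra$ exists, belongs to $\cP$, and is invariant under $\phi^\theta$ for $\theta\in G$. If $\nu\in\N^d$ and $\omega=1$, then $G$ is trivial and $\cM=\R^{2d}\setminus\{0\}$. In general $\cM$ may be singular or empty.

\begin{definition}\label{def:escape}
A real function $p\in\cP$ \emph{admits an escape function on $\cM$} if there exist $a\in C^\infty(\R^{2d}\setminus\{0\},\R)$, positively homogeneous of degree $2$, and $z_*\in\cM$ such that $a(z_*)>0$ and
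\begin{equation}\label{escape}
\{p,a\}>0\quad\text{on}\quad\{z\in\cM:\ p(z)=p(z_*),\ a(z)\geq0\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $d,n\geq1$, $\nu\in(0,\infty)^d$, $\omega\in\R^n\setminus\{0\}$, and
\[
\sV:=\{v\in\sX:\ \la v_0\ra\text{ admits an escape function on }\cM\}.
\]
\begin{itemize}
\item[(i)] For every $v\in\sV$ there is a closed subspace $\cN\subset L^2$ with the following property. For every $r>0$, the space $\cN\cap\cH^r$ has infinite codimension in $\cH^r$, and for every $u_0\in\cH^r\setminus\cN$ there are $c,C>0$ with
\begin{equation}\label{growth}
c\la t\ra^r\leq\norm{U_v(t)u_0}_r\leq C\la t\ra^r,\qquad\forall t\geq0 .
\end{equation}
\item[(ii)] If $(\nu,\omega)$ has a sum resonance, then $\sV$ is open and dense in $\sX$.
\item[(iii)] If $(\nu,\omega)$ has no sum resonance, then for every $v\in\sX$ and every $r>0$
\begin{equation}\label{slow}
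\lim_{t\to+\infty}t^{-r}\norm{U_v(t)}_{\cL(\cH^r)}=0 .
\end{equation}
\end{itemize}
\end{theorem}

Item $(iii)$ leaves room for slower growth. For periodic forcing this turns out to be typical.

\begin{theorem}\label{thm:universal}
Let $n=1$, $\omega>0$, and suppose that $\nu_j/\omega\notin\Q$ for some $j$. There is a dense $G_\delta$ set of $v\in\sX$ for which $\limsup_{t\to+\infty}\norm{U_v(t)u_0}_r=\infty$ for all $r>0$ and all $u_0\in\cH^r\setminus\{0\}$.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item The frequencies $\nu=(1,\dots,1)$, $\omega=1$ satisfy \eqref{res}, so (Q1) has a positive answer. More generally, if $n=1$ and $\nu_1/\omega\in\Q$ then \eqref{res} holds, while if $\nu_1/\omega\notin\Q$ then Theorem \ref{thm:universal} applies. Thus \emph{for every oscillator and every period, a generic periodic perturbation is a transporter.}

\item The sign condition on $k$ matters. For $d=2$ and $\omega=1$, growth like $t^r$ is generic if $\nu=(\sqrt2,2-\sqrt2)$ and impossible if $\nu=(\sqrt2,1+\sqrt2)$. In both cases $\Lambda$ has rank one.

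\item By Proposition \ref{prop:escape}, $v\in\sV$ as soon as $\la v_0\ra$ has one nondegenerate local extremum on $\cM$. For $\nu\in\N^d$ and $\omega=1$ it is therefore enough that $\la v_0\ra|_\Sp$ has a critical point with definite Hessian. Every Morse function has one.

\item For $d=n=1$ and $\nu=\omega=1$, the set $\sV$ is the one of \cite{Mas23}, defined there by $\{p,h_0\}\not\equiv0$ with $p=\la v_0\ra$. Indeed, a constant $p$ has no escape function. If $p$ is not constant, the function $a=h_0\{p,h_0\}$ of \cite{Mas23} satisfies $\{p,a\}=\{p,h_0\}^2$, and Sard's theorem gives a point $z_*$ on a regular level with $a(z_*)>0$. So Theorem \ref{thm:main} contains the main theorem of \cite{Mas23}. Proposition \ref{prop:slow} shows in addition that the condition $\{p,h_0\}\not\equiv0$ is necessary for the rate $t^r$.

\item The data satisfying \eqref{growth} include an open and dense subset of $\cH^r$. Since $\cN$ does not depend on $r$, a Schwartz datum outside $\cN$ satisfies \eqref{growth} for all $r>0$ at once.

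\item No rate of convergence in \eqref{slow} is valid for all frequencies, see Lemma \ref{lem:sharp}. Under Diophantine conditions one has the much stronger bound $\la t\ra^\e$ of \cite{BGMR}.
\end{enumerate}

We now outline the proof of Theorem \ref{thm:main}. The papers \cite{Mas22,Mas23,LMR} conjugate \eqref{eq} to an autonomous equation, up to a smoothing remainder, and then apply Mourre theory by means of an escape function on an energy level of $\la v_0\ra$. Each of these steps meets an obstacle here.

The first obstacle is geometric. An escape function on a full level set corresponds to a contact vector field on $\Sp$ transverse to that level, which is then called a convex hypersurface. In \cite{LMR} a given regular level is made convex by a small perturbation. In contact manifolds of dimension at least $5$, however, Chaidez \cite{Cha} found hypersurfaces that cannot be $C^2$-approximated by convex ones. We therefore choose the level, and take it close to a nondegenerate extremum of $\la v_0\ra$ on $\cM$. There a product of two linear forms, made $G$-invariant, is an escape function. The construction also works at singular points of $\cM$ (Section \ref{sec:escape}).

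The second obstacle is that the divisors $\nu\cdot k+\omega\cdot\ell$ may be extremely small, so that the usual normal form is not available. At time $t$ we average only the modes whose divisor is larger than about $1/t$. The others are kept in an effective Hamiltonian $p_t$, which converges to $\la v_0\ra$ and has finite total variation in $t$ (Section \ref{sec:av}). From $p_t$ and the escape function we build an observable, localized where $h_0\sim t$, whose expectation increases up to an integrable error (Section \ref{sec:dyn}).

Let us place these arguments in the literature. The first transporter of order $0$ is due to Delort \cite{Del}. The use of the resonant average together with positive commutators comes from \cite{Mas22,Mas23}. Escape functions for homogeneous symbols of degree $0$ were studied by Colin de Verdi\`ere and Saint-Raymond \cite{CdVSR,CdV}, and Definition \ref{def:escape} is a one-sided, constrained version of their notion. Almost monotone observables are a classical tool of scattering theory, going back to Sigal and Soffer; see \cite{DG}. Rivi\`ere and Rotolo \cite{RR} used a direct commutator argument to obtain open sets of unstable data for transport equations, generically on $\T^2$. The distinction between sum and difference resonances is familiar from the Krein--Gelfand--Lidskii theory of linear Hamiltonian systems \cite{YS}. Theorem \ref{thm:universal} rests on the instability of dense point spectrum under rank one perturbations, discovered by Gordon \cite{Gor} and by del Rio, Makarov and Simon \cite{DMS}.

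Other classes of perturbations lie outside the scope of this paper. We refer to \cite{FR} for multiplication operators, and to \cite{LZ} and its references for quadratic Hamiltonians.

\section{Pseudodifferential operators}

\paragraph{Symbolic calculus.} We use the following standard facts, see \cite[Chapter IV]{Shu} and \cite[Sections 18.5--18.6]{Hor}. The Schwartz space is denoted by $\sS$; recall that $\sS(\R^d)=\bigcap_r\cH^r$.

\begin{theorem}\label{thm:calc}
Let $f\in S^\rho$ and $g\in S^{\rho'}$.
\begin{itemize}
\item[(i)] For each $s\in\R$ there are $C,j$, independent of $f$, with $\norm{\Opw fu}_{s-\rho}\leq C\wp_j^\rho(f)\norm u_s$. The formal adjoint of $\Opw f$ is $\Opw{\bar f}$. If $\rho<0$, then $\Opw f$ is compact on $L^2$.
\item[(ii)] One has $\Opw f\Opw g=\Opw{fg+c_1}$ and $\im[\Opw f,\Opw g]=\Opw{\{f,g\}+c_2}$, where $c_1\in S^{\rho+\rho'-1}$ and $c_2\in S^{\rho+\rho'-2}$ are continuous bilinear functions of $(f,g)$.
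\item[(iii)] One has $e^{\im tH_\nu}\Opw fe^{-\im tH_\nu}=\Opw{f\circ\phi^{\nu t}}$.
\item[(iv)] \emph{(Sharp G\r{a}rding inequality)} There are $C,j$ such that $\la\Opw fu,u\ra\geq-C\wp^1_j(f)\norm u_0^2$ for all nonnegative $f\in S^1$ and all $u\in\sS$.
\end{itemize}
\end{theorem}

\paragraph{Rescaled symbols.} For $t\geq1$ we put $\Opt f:=\Opw{f(\cdot/\sqrt t)}$. If $f$ is smooth and supported in a fixed compact subset of $\R^{2d}\setminus\{0\}$, then $1+|z|^2$ is comparable to $t$ on the support of $f(\cdot/\sqrt t)$. Hence
\begin{equation}\label{scale}
\wp^\rho_j\big(f(\cdot/\sqrt t)\big)\leq C_{\rho,j}\,t^{-\rho}\norm f_{C^j},\qquad\forall\rho\in\R .
\end{equation}
By Theorem \ref{thm:calc} $(i)$ and $(iv)$, for each $r\geq0$ there are $C,j$ such that
\begin{equation}\label{scale2}
\norm{\Opt fu}_0\leq Ct^{-r}\norm f_{C^j}\norm u_r,
\end{equation}
\begin{equation}\label{garding}
f\geq0\quad\Longrightarrow\quad\Opt f\geq-Ct^{-1}\norm f_{C^j} .
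\end{equation}

\paragraph{Coherent states.} For $z=(x,\xi)$ let $\Psi_z(x'):=\pi^{-d/4}e^{\im\xi\cdot x'-|x'-x|^2/2}$. These unit vectors span a dense subspace of $L^2$, and Gaussian integration gives
\begin{equation}\label{coh}
|\la\Psi_z,\Psi_{z'}\ra|=e^{-|z-z'|^2/4},\qquad\la\Opw f\Psi_z,\Psi_z\ra=\pi^{-d}\int f(z+y)e^{-|y|^2}\di y .
\end{equation}

\begin{lemma}\label{lem:coh}
Let $(f_m)$ be bounded in $S^0$, let $|z_m|\to\infty$, and suppose $f_m(z_m)\to1$. Then $\Psi_{z_m}\rightharpoonup0$ and $\norm{(\Opw{f_m}-1)\Psi_{z_m}}_0\to0$.
\end{lemma}

\begin{proof}
The first identity in \eqref{coh} gives the weak convergence. For the second claim we argue as in \cite[Appendix A]{Mas23}. The squared norm equals $\la\Opw{|f_m-1|^2+c_m}\Psi_{z_m},\Psi_{z_m}\ra$, with $(c_m)$ bounded in $S^{-1}$. For fixed $y$ we have $f_m(z_m+y)\to1$ and $c_m(z_m+y)\to0$. We conclude by \eqref{coh} and dominated convergence.
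\end{proof}

\paragraph{The flow.} Let $v\in\sX$. The change of unknown $\psi(t):=e^{\im tH_\nu}u(t)$ preserves all the norms $\norm\cdot_r$ and turns \eqref{eq} into
\begin{equation}\label{eq2}
\im\pa_t\psi=W(t)\psi,\qquad W(t):=\Opw{w(t)},\qquad w(t,z):=v(\omega t,\phi^{\nu t}z).
\end{equation}
We also set $w_0(t,z):=v_0(\omega t,\phi^{\nu t}z)$. Uniformly in $t$, the function $w(t)$ is bounded in $S^0$, $w_0(t)$ is bounded in $\cP$, and $w(t)-\eta w_0(t)$ is bounded in $S^{-\delta}$.

The map $t\mapsto W(t)\in\cL(\cH^r)$ is continuous, so \eqref{eq2} is a linear ordinary differential equation in every $\cH^r$. For $m\in\N$ we have
\[
\Big|\frac{\di}{\di t}\norm\psi_m^2\Big|\leq2\norm{[H_0^m,W]\psi}_0\norm\psi_m\leq C\norm\psi_{m-1}\norm\psi_m .
\]
Induction and interpolation give the known bound
\begin{equation}\label{upper}
\norm{U_v(t)}_{\cL(\cH^r)}\leq C_r\la t\ra^r,\qquad r\geq0 .
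\end{equation}

\section{Averaging without Diophantine conditions}\label{sec:av}

The next result takes the place of the normal form.

\begin{proposition}\label{prop:av}
Let $v\in\sX$. The limit $p:=\la v_0\ra$ exists in $\cP$, is real and $G$-invariant, and
\begin{equation}\label{unif}
\lim_{L\to\infty}\sup_{s\in\R}\Big|\frac1L\int_s^{s+L}w_0(t)\,\di t-p\Big|_j=0,\qquad\forall j .
\end{equation}
Moreover there are real valued maps $t\mapsto p_t,q_t$ in $C^1([1,\infty),\cP)$ such that
\begin{equation}\label{homol}
w_0(t)=p_t+\pa_t(t\,q_t)
\end{equation}
and, for every $j$,
\begin{equation}\label{bv}
\lim_{t\to\infty}\big(|p_t-p|_j+|q_t|_j\big)=0,\qquad\int_1^\infty\Big(|\pa_tp_t|_j+\frac{|q_t|_j}t\Big)\di t<\infty .
\end{equation}
\end{proposition}

Let $F(\varphi,\theta):=v_0(\varphi,\phi^\theta(\cdot))\in\cP$, so that $w_0(t)=F(\omega t,\nu t)$. Let $F_{\ell k}\in\cP$ be its Fourier coefficients on $\T^n\times\T^d$, and put $\sigma_{\ell k}:=\omega\cdot\ell+\nu\cdot k$. Note that $F_{\ell k}\circ\phi^\theta=e^{\im k\cdot\theta}F_{\ell k}$ and $\overline{F_{\ell k}}=F_{-\ell,-k}$.

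\begin{lemma}\label{lem:sum}
For every $j$ one has $\sum_{\ell,k}\la\sigma_{\ell k}\ra^{-1}|F_{\ell k}|_j<\infty$.
\end{lemma}

\begin{proof}
The derivatives $\pa_\varphi^\alpha\pa_\theta^\beta F$ are continuous with values in $H^j(\Sp)$ for $|\alpha|\leq\kappa$ and all $\beta$. By Parseval's identity, $\sum\la\ell\ra^{2\kappa}\la k\ra^{2d}|F_{\ell k}|_j^2<\infty$. By the Cauchy--Schwarz inequality it suffices to check that
\[
\sum_{\ell,k}\la k\ra^{-2d}\la\ell\ra^{-2\kappa}\la\sigma_{\ell k}\ra^{-2}<\infty .
\]
We may assume $\omega_n\neq0$. Write $\ell=(\ell',\ell_n)$. The sum of $\la\sigma_{\ell k}\ra^{-2}$ over $\ell_n$ is bounded uniformly in $(\ell',k)$. The sum of $\la\ell'\ra^{-2\kappa}$ over $\Z^{n-1}$ has a single term if $n=1$, and converges if $n\geq2$ because $2\kappa>n-1$. Finally $\sum_k\la k\ra^{-2d}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:av}]
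The Fej\'er means of $F$ converge to $F$ in each norm $|\cdot|_j$, uniformly in $(\varphi,\theta)$. Their coefficients are the $F_{\ell k}$ multiplied by numbers in $[0,1]$ that tend to $1$. For trigonometric polynomials, \eqref{unif} is clear with
\[
p=\sum_{\sigma_{\ell k}=0}F_{\ell k}.
\]
By Lemma \ref{lem:sum} this series converges absolutely, and \eqref{unif} follows for $F$ by approximation. Only $k\in\Lambda$ occur in the series, so $p$ is $G$-invariant.

Define the smooth functions
\[
m_1(s):=\big(\chi(s)-\im\chi'(s)\big)e^{\im s},\qquad m_2(s):=\frac{1-\chi(s)}{\im s}\,e^{\im s}.
\]
They satisfy $m_i(-s)=\overline{m_i(s)}$ and $e^{\im s}=m_1(s)+(sm_2(s))'$. Therefore
\begin{equation}\label{mode}
e^{\im\sigma t}=m_1(\sigma t)+\pa_t\big(t\,m_2(\sigma t)\big),\qquad\forall\sigma\in\R .
\end{equation}
The function $m_1$ is supported in $[-1,1]$, while $m_2$ vanishes near $0$ and is $O(\la s\ra^{-1})$. Hence
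\begin{gather*}
\sup_{t\geq1}\big(|m_1(\sigma t)|+|\sigma m_1'(\sigma t)|+|m_2(\sigma t)|\big)\leq C\la\sigma\ra^{-1},\\
\int_1^\infty\Big(|\sigma m_1'(\sigma t)|+\frac{|m_2(\sigma t)|}t\Big)\di t\leq\int_{|\sigma|}^\infty\Big(|m_1'(s)|+\frac{|m_2(s)|}s\Big)\di s\leq C\la\sigma\ra^{-1}.
\end{gather*}
These bounds do not deteriorate as $\sigma\to0$. Now set
\[
p_t:=\sum_{\ell,k}m_1(\sigma_{\ell k}t)F_{\ell k},\qquad q_t:=\sum_{\ell,k}m_2(\sigma_{\ell k}t)F_{\ell k}.
\]
These functions are real. By Lemma \ref{lem:sum}, $p_t$ is $C^1$ in $t$, $q_t$ is continuous, and the integral in \eqref{bv} is finite. As $t\to\infty$, $m_2(\sigma t)\to0$ for all $\sigma$, and $m_1(\sigma t)$ tends to $1$ if $\sigma=0$ and to $0$ otherwise. The limit in \eqref{bv} follows by dominated convergence.

Finally, integrate \eqref{mode} over $[1,t]$, sum against the coefficients of the Fej\'er means, and pass to the limit. This gives $tq_t-q_1=\int_1^t(w_0(s)-p_s)\,\di s$. So $q_t$ is $C^1$ and \eqref{homol} holds.
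\end{proof}

\section{Escape functions}\label{sec:escape}

In this section $p\in\cP$ is real and $G$-invariant. We say that $z_0\in\cM\cap\Sp$ is a \emph{nondegenerate local maximum of $p$ on $\cM$} if there is $c>0$ such that
\begin{equation}\label{nondeg}
p(z_0)-p(z)\geq c\,\dist(z,Gz_0)^2\qquad\text{for all }z\in\cM\cap\Sp\text{ near }z_0,
\end{equation}
where $Gz_0:=\{\phi^\theta z_0:\theta\in G\}$. Nondegenerate local minima are defined by changing $p$ into $-p$.

\begin{proposition}\label{prop:escape}
If $p$ has a nondegenerate local maximum or minimum on $\cM$, then $p$ admits an escape function on $\cM$.
\end{proposition}

We treat a maximum $z_0$, and return to minima at the end of the proof. We begin by describing a neighbourhood of $Gz_0$.

Let $y\cdot z:=\mathrm{Re}\sum_jy_j\bar z_j$ be the Euclidean product, and write $\mu z:=(\mu_jz_j)_j$ for $\mu\in\R^d$. Then $\nabla h_\mu(z)=\mu z$ and $\{f,g\}=\nabla g\cdot(-\im\nabla f)$. Put
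\[
N:=\{\mu z_0:\ \mu\in\fg\},
\]
so that $\im N$ is the tangent space of $Gz_0$ at $z_0$. Fix $\mu^1,\dots,\mu^m\in\fg$ such that the vectors $\mu^iz_0$ form a basis of $N$.

We have $z_0\cdot\mu z_0=2h_\mu(z_0)=0$ for $\mu\in\fg$, and $\mu z_0\cdot\im\mu'z_0=0$ for all $\mu,\mu'\in\R^d$. This gives an orthogonal decomposition
\[
\C^d=\R z_0\oplus\R\im z_0\oplus N\oplus\im N\oplus Z,
\]
in which $Z$ is a complex subspace. The stabilizer $K:=\{\theta\in G:\phi^\theta z_0=z_0\}$ fixes the first four summands pointwise and preserves $Z$. Let $Z^K$ be the space of vectors of $Z$ fixed by $K$.

The normal space of $Gz_0$ in $\Sp$ at $z_0$ is $Y:=\R\im z_0\oplus Z\oplus N$. We write its elements as
\[
y=y'+y_N,\qquad y'=s\,\im z_0+y_Z,\qquad s\in\R,\quad y_Z\in Z,\quad y_N\in N .
\]
By the equivariant tubular neighbourhood theorem \cite[Section 2.4]{DK}, for small $\e>0$ the map
\begin{equation}\label{tube}
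(0,\infty)\times\big(G\times_K\{y\in Y:|y|<\e\}\big)\to\C^d,\qquad(\tau,[\theta,y])\mapsto\tau\,\phi^\theta(z_0+y),
\end{equation}
is a diffeomorphism onto an open $G$-invariant cone $\Gamma_\e$. In particular $|y|^2$ is a well defined smooth function on $\Gamma_\e$, comparable to $\dist(z/|z|,Gz_0)^2$.

If $y\in Y$ and $z_0+y\in\cM$, then $0=h_{\mu^i}(z_0+y)=\mu^iz_0\cdot y_N+h_{\mu^i}(y)$ for each $i$. Thus
\begin{equation}\label{yN}
y_N=O(|y|^2)\qquad\text{for }y\in Y\text{ with }z_0+y\in\cM .
\end{equation}

\begin{lemma}\label{lem:hess}
There is $\mu^0\in\fg$ such that $f:=p(z_0)-p+|z|^{-2}h_{\mu^0}$ satisfies $f(z_0)=0$ and $\nabla f(z_0)=0$. The Hessian matrix $Q$ of $f$ at $z_0$ has the following properties.
\begin{itemize}
\item[(i)] $Qz_0=0$, and there is $c>0$ such that $Qy'\cdot y'\geq c|y|^2$ for all small $y\in Y$ with $z_0+y\in\cM$.
\item[(ii)] There is a vector $e=\im z_0+e_Z$, with $e_Z\in Z^K$, such that $Qe\perp Z$ and $Qe\cdot e>0$.
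\end{itemize}
\end{lemma}

\begin{proof}
The space of all vectors fixed by $K$ is $E:=\C z_0\oplus N\oplus\im N\oplus Z^K$. If $\mu\in\fg$ and $\mu z_0=0$, then $t\mu\in K$ for all $t$, so $\mu z=0$ and $h_\mu(z)=0$ for $z\in E$. Hence $\cM\cap E$ is defined in $E\setminus\{0\}$ by $h_{\mu^1}=\dots=h_{\mu^m}=0$. The gradients of these functions at $z_0$ form a basis of $N$. So $\cM\cap E$ is a manifold near $z_0$, with tangent space $\C z_0\oplus\im N\oplus Z^K$.

The restriction of $p$ to this manifold has a local maximum at $z_0$, and $\nabla p(z_0)\in E$ because $p$ is $K$-invariant. Therefore $\nabla p(z_0)\in N$, that is, $\nabla p(z_0)=\mu^0z_0$ for some $\mu^0\in\fg$. Since $h_{\mu^0}(z_0)=0$, we get $f(z_0)=0$ and $\nabla f(z_0)=0$.

$(i)$ By homogeneity $\nabla f$ vanishes on the ray through $z_0$, so $Qz_0=0$. On $\cM$ we have $f=p(z_0)-p$. For small $y\in Y$ with $z_0+y\in\cM$, \eqref{nondeg} and \eqref{yN} give
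\[
c'|y|^2\leq f(z_0+y)=\tfrac12Qy'\cdot y'+O(|y|^3)
\]
with $c'>0$, and the claim follows.

$(ii)$ Each nonzero $y\in\R\im z_0\oplus Z^K$ is the initial velocity of a smooth curve in $\cM\cap E$ starting at $z_0$, and it is normal to $Gz_0$ and to $z_0$. Applying \eqref{nondeg} along this curve, and using $\nabla f(z_0)=0$, we find $Qy\cdot y>0$. In particular $Q$ is positive definite on $Z^K$. Hence there is $e_Z\in Z^K$ such that $e:=\im z_0+e_Z$ satisfies $Qe\perp Z^K$, and we have $Qe\cdot e>0$. The matrix $Q$ commutes with $K$, so $Qe\in E$. The component of $Qe$ in $Z$ thus lies in $Z^K$, and it must vanish.
\end{proof}

Consider the quadratic form
\[
a_0(z):=(z\cdot\im z_0)\,(z\cdot\im e).
\]
It is $K$-invariant. By \eqref{tube} there is a unique smooth function $a_1$ on $\Gamma_\e$, $G$-invariant and homogeneous of degree $2$, with $a_1(z_0+y)=a_0(z_0+y)$ for $y\in Y$, $|y|<\e$.

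\begin{lemma}\label{lem:bracket}
If $\e$ is small enough, then $\{p,a_1\}>0$ at every point of $\cM\cap\Gamma_\e$ where $y\neq0$.
\end{lemma}

\begin{proof}
By invariance and homogeneity it suffices to consider $z=z_0+y\in\cM$ with $y\in Y$. Since $\im e=-z_0+\im e_Z$, we have $z\cdot\im z_0=s$ and $z\cdot\im e=-1+\beta$, where $\beta:=y_Z\cdot\im e_Z=O(|y|)$. Hence
\begin{equation}\label{Xa0}
-\im\nabla a_0(z)=(-1+\beta)z_0+se .
\end{equation}

We first compare $\nabla a_1$ with $\nabla a_0$. By homogeneity, $a_1=a_0$ near $z$ in the subspace $\R z_0\oplus Y=(\im N)^\perp$. Thus $\gamma:=\nabla a_1(z)-\nabla a_0(z)$ lies in $\im N$. The invariance of $a_1$ gives $\nabla a_1(z)\cdot\im\mu^iz=0$. Using \eqref{Xa0}, $e\perp N$ and \eqref{yN}, we obtain
\[
-\gamma\cdot\im\mu^iz=\big((-1+\beta)z_0+se\big)\cdot\mu^iz=(-1+\beta)\,\mu^iz_0\cdot y_N+s\,e\cdot\mu^iy=O(|y|^2).
\]
The vectors $\im\mu^iz$ differ by $O(|y|)$ from a fixed basis of $\im N$. It follows that $\gamma=O(|y|^2)$. Together with \eqref{Xa0} and \eqref{yN}, this yields
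\[
z-\im\nabla a_1(z)=y'+se+\beta z_0+O(|y|^2),\qquad\nabla f(z)=Qy'+O(|y|^2).
\]

On $\cM\cap\Gamma_\e$ both $h_{\mu^0}$ and $\{h_{\mu^0},a_1\}$ vanish, so $\{p,a_1\}=\{a_1,f\}$ there. Also $\nabla f(z)\cdot z=0$ by homogeneity, and $Qz_0=0$. Therefore
\[
\{p,a_1\}(z)=\nabla f(z)\cdot\big(z-\im\nabla a_1(z)\big)=Qy'\cdot y'+s\,Qe\cdot y'+O(|y|^3).
\]
Now $y'-se\in Z$ is orthogonal to $Qe$, so $s\,Qe\cdot y'=s^2Qe\cdot e\geq0$. By Lemma \ref{lem:hess} $(i)$ we conclude that $\{p,a_1\}(z)\geq c|y|^2-C|y|^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Take $\e$ so small that Lemma \ref{lem:bracket} applies and $p\leq p(z_0)-c'|y|^2$ on $\cM\cap\Gamma_\e$, with $c'>0$. Let $\vartheta:=\chi(2|y|/\e)$ on $\Gamma_\e$, extended by zero, and put
\[
a:=\vartheta a_1-(1-\vartheta)h_0,\qquad z_*:=(1+\im s)z_0\in\cM .
\]
For $s<0$ close enough to $0$ we have $a(z_*)=-s>0$ and $0<p(z_0)-p(z_*)<c'\e^2/16$.

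Let $z\in\cM$ satisfy $a(z)\geq0$ and $p(z)=p(z_*)$. The first condition forces $z\in\Gamma_\e$, and then the second forces $0<|y|<\e/4$. So $a=a_1$ near $z$, and $\{p,a\}(z)>0$ by Lemma \ref{lem:bracket}.

If $z_0$ is a minimum, construct $a_1$ for $-p$, replace it by $-a_1$, and take $s>0$.
\end{proof}

We shall use \eqref{escape} in a quantitative form. Let $J$ be the sum of the functions $h_\mu^2$ over a basis of $\fg$, with $J=0$ if $\fg=\{0\}$. Then $J$ is homogeneous of degree $4$, $\cM=\{z\neq0:J(z)=0\}$, and $\{p,J\}=0$. If \eqref{escape} holds, there is $c>0$ such that, for $z\neq0$,
\begin{equation}\label{quant}
a\geq0,\quad|p-p(z_*)|\leq c,\quad J\leq c\,h_0^2\qquad\Longrightarrow\qquad\{p,a\}\geq2c .
\end{equation}
Indeed, all these conditions are invariant under dilations. A sequence of counterexamples on $\Sp$ with $c\to0$ would accumulate at a point violating \eqref{escape}.

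\section{Dynamics at high energy}\label{sec:dyn}

We now return to equation \eqref{eq2}. The first result of this section shows that an escape function keeps part of the mass in the region $h_0\sim t$ for all large times.

\begin{proposition}\label{prop:form}
Let $v\in\sV$. There is a bounded nonnegative Hermitian quadratic form $\fb$ on $L^2$ with the following properties.
\begin{itemize}
\item[(i)] For each $r>0$ there is $C_r$ such that
\[
\fb(u_0)\leq C_r\norm{u_0}_0\,\liminf_{t\to+\infty}t^{-r}\norm{U_v(t)u_0}_r,\qquad\forall u_0\in\cH^r .
\]
\item[(ii)] For each $M\in\N$, the form $\fb$ is positive definite on some $M$-dimensional subspace of $\sS(\R^d)$.
\end{itemize}
\end{proposition}

Let $p,p_t,q_t$ be given by Proposition \ref{prop:av}, and $a,z_*$ by Definition \ref{def:escape}. In the variable $z/\sqrt t$ and in the time $\log t$, the Hamiltonian flow of $p_t$ is generated by the vector field
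\[
L_t:=\{p_t,\cdot\}-\cE,\qquad\cE:=\tfrac12z\cdot\nabla .
\]
We first construct a function that is nondecreasing along $L_t$.

\begin{lemma}\label{lem:trap}
After replacing $z_*$ by a positive multiple, there exist $t_0\geq1$ and smooth functions $b_t\geq0$, $t\geq t_0$, of class $C^1$ in $t$ and supported in a fixed compact subset of $\R^{2d}\setminus\{0\}$, such that:
\begin{itemize}
\item[(i)] $\sup_t\norm{b_t}_{C^j}<\infty$ and $\int_{t_0}^\infty\norm{\pa_tb_t}_{C^j}\,\di t<\infty$ for every $j$;
\item[(ii)] $b_t(\tau z_*)=1$ for $1\leq\tau\leq2$;
\item[(iii)] $L_tb_t\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{quant}, put $\lambda:=p(z_*)$, and dilate $z_*$ so that $a(z_*)\geq c$. Choose $\varrho>0$ such that $a\geq c/2$ implies $h_0\geq\varrho$. Choose $R$ with
\[
R\geq8h_0(z_*),\qquad R\geq2\sup_{t\geq1,\,z\neq0}|\{p_t,h_0\}(z)| .
\]
Let $g\in C^\infty(\R,[0,1])$ be nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
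\begin{equation}\label{b}
b_t:=\chi\Big(\frac{2(p_t-\lambda)}c\Big)\;g\Big(\frac ac\Big)\;\chi\Big(\frac{h_0}R\Big)\;\chi\Big(\frac J{c\varrho^2}\Big).
\end{equation}
It is supported in the annulus $\{\varrho\leq h_0\leq R\}$. Since $p_t\to p$, we can choose $t_0$ such that on this annulus, for $t\geq t_0$,
\[
|p_t-p|\leq c/4,\qquad|\{p_t-p,a\}|\leq c,\qquad|\{p_t-p,J\}|\leq c\varrho^2 .
\]
Item $(i)$ follows from \eqref{bv}. Item $(ii)$ holds because all four factors equal $1$ at $\tau z_*$.

It suffices to prove $(iii)$ on the support of $b_t$. There the hypotheses of \eqref{quant} hold, so $\{p_t,a\}\geq c$. We check that $L_t$ applied to each factor of \eqref{b} is nonnegative.
\begin{itemize}
\item The first factor is annihilated by $L_t$, because $\{p_t,p_t\}=0$ and $\cE p_t=0$.
\item Where $g'(a/c)\neq0$, this derivative is positive and $a\leq c$. There $L_ta=\{p_t,a\}-a\geq0$.
\item Where $\chi'(h_0/R)\neq0$, this derivative is negative and $h_0\geq R/2$. There $L_th_0=\{p_t,h_0\}-h_0\leq0$.
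\item Where $\chi'(J/(c\varrho^2))\neq0$, this derivative is negative and $2J\geq c\varrho^2$. There $L_tJ=\{p_t-p,J\}-2J\leq0$.
\end{itemize}
All the factors are nonnegative, so the Leibniz rule gives $(iii)$.
\end{proof}

The next lemma is the quantum counterpart of this monotonicity.

\begin{lemma}\label{lem:mono}
Let $f_t:=b_t-\{q_t,b_t\}$. There is a nonnegative $\alpha\in L^1([t_0,\infty))$ such that
\[
\frac{\di}{\di t}\Opt{f_t}+\im[W(t),\Opt{f_t}]\geq-\alpha(t),\qquad t\geq t_0 .
\]
\end{lemma}

\begin{proof}
The functions $f_t$ are real, bounded in every $C^j$, and supported in a fixed compact subset of $\R^{2d}\setminus\{0\}$. Write $\tilde f_t:=f_t(\cdot/\sqrt t)$. Increasing $t_0$, we may assume $\eta=1$ near the support of $\tilde f_t$. The error terms below are measured in $\cL(L^2)$.

By \eqref{scale}, $\tilde f_t$ is $O(t^{-2})$ in $S^2$. Theorem \ref{thm:calc} then gives
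\[
\im[W(t),\Opt{f_t}]=\Opw{\{w(t),\tilde f_t\}}+O(t^{-2}).
\]
Similarly $\tilde f_t$ is $O(t^{-1-\delta})$ in $S^{1+\delta}$, so $\{w(t)-\eta w_0(t),\tilde f_t\}$ is $O(t^{-1-\delta})$ in $S^0$. By homogeneity, $\{w_0(t),\tilde f_t\}=t^{-1}\{w_0(t),f_t\}(\cdot/\sqrt t)$. Hence the operator in the statement equals
\[
\mathrm{Op}_t\Big(\pa_tf_t+\frac1t\big(\{w_0(t),f_t\}-\cE f_t\big)\Big)+O(t^{-1-\delta}).
\]
By \eqref{homol} we have $t\,\pa_tq_t=w_0(t)-p_t-q_t$. Substituting, we find that the symbol above is $t^{-1}L_tb_t+r_t$, where
\[
r_t:=\pa_tb_t-\{q_t,\pa_tb_t\}+\frac1t\Big((1+\cE)\{q_t,b_t\}-\{w_0(t),\{q_t,b_t\}\}\Big).
\]
For each $j$ there are $C,j'$ with $\norm{r_t}_{C^j}\leq C(\norm{\pa_tb_t}_{C^{j'}}+t^{-1}|q_t|_{j'})$. This is integrable by Lemma \ref{lem:trap} $(i)$ and \eqref{bv}. By \eqref{scale2}, so is the norm of $\Opt{r_t}$.

Finally, $L_tb_t$ is nonnegative and bounded in every $C^j$. So \eqref{garding} gives $t^{-1}\Opt{L_tb_t}\geq-Ct^{-2}$.
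\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
Let $\psi$ solve \eqref{eq2} with $\psi(0)=u_0\in L^2$. By Lemma \ref{lem:mono}, the bounded function
\[
t\mapsto\la\Opt{f_t}\psi(t),\psi(t)\ra-\norm{u_0}_0^2\int_t^\infty\alpha(s)\,\di s
\]
is nondecreasing. Moreover $\Opt{f_t-b_t}\to0$ in $\cL(L^2)$, because $q_t\to0$. Hence the limit
\[
\fb(u_0):=\lim_{t\to+\infty}\la\Opt{b_t}\psi(t),\psi(t)\ra
\]
exists, and
\begin{equation}\label{lower}
\fb(u_0)\geq\la\Opt{b_t}\psi(t),\psi(t)\ra-\e(t)\norm{u_0}_0^2,
\end{equation}
where $\e(t)\to0$ does not depend on $u_0$. As a pointwise limit of uniformly bounded Hermitian forms, $\fb$ is a bounded Hermitian form. It is nonnegative by \eqref{garding}. Item $(i)$ follows from \eqref{scale2}.

For $(ii)$, fix distinct $\tau_1,\dots,\tau_M\in[1,2]$, and let $E_t$ be the span of the coherent states centred at the points $\sqrt t\,\tau_iz_*$. By \eqref{coh} their Gram matrix tends to the identity. By \eqref{scale}, Lemma \ref{lem:trap} $(ii)$ and Lemma \ref{lem:coh}, the restriction of $\Opt{b_t}-1$ to $E_t$ tends to $0$ in norm. Fix $t$ large. The data $u_0$ with $\psi(t)\in E_t$ form an $M$-dimensional subspace of $\sS$, and on it \eqref{lower} gives $\fb(u_0)\geq\frac12\norm{u_0}_0^2$.
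\end{proof}

In the opposite direction, a positive quadratic first integral of the resonant average rules out the maximal rate.

\begin{proposition}\label{prop:slow}
Let $v\in\sX$ and suppose that $\{\la v_0\ra,h_\mu\}\equiv0$ for some $\mu\in(0,\infty)^d$. Then \eqref{slow} holds for every $r>0$.
\end{proposition}

\begin{proof}
For large $R$ put $e_R:=h_\mu\,(1-\chi(h_\mu/R))$. This symbol is $O(R^{1-\rho})$ in $S^\rho$ for each $\rho\geq1$, and $h_\mu-e_R$ is $O(R)$ in $S^0$. The symbol $c_R(t):=\{w_0(t),e_R\}$ is $O(1)$ in $S^0$ and $O(R^{-1})$ in $S^1$. Arguing as in Lemma \ref{lem:mono}, we find in $\cL(L^2)$, uniformly in $t$ and $t'$,
\begin{equation}\label{two}
\im[W(t),\Opw{e_R}]=\Opw{c_R(t)}+O(R^{-\delta}),\qquad[W(t'),\Opw{c_R(t)}]=O(R^{-1}).
\end{equation}
Since $e_R$ is a function of $h_\mu$, we have $\{\la v_0\ra,e_R\}=0$. So \eqref{unif} gives
\begin{equation}\label{small}
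\Big\|\frac1L\int_s^{s+L}\Opw{c_R(t)}\,\di t\Big\|_{\cL(L^2)}\leq\e(L),
\end{equation}
where $\e(L)\to0$ does not depend on $s$ or $R$.

Let $\psi$ solve \eqref{eq2} with $\norm{\psi(0)}_{1/2}\leq1$, and set $E(t):=\la\Opw{e_R}\psi(t),\psi(t)\ra$. For $s\leq t\leq s+L$, the two estimates in \eqref{two} give in turn
\[
E'(t)=\la\Opw{c_R(t)}\psi(t),\psi(t)\ra+O(R^{-\delta})=\la\Opw{c_R(t)}\psi(s),\psi(s)\ra+O(R^{-\delta}+L/R).
\]
In particular $E'$ is bounded, and by \eqref{small}
\[
|E(s+L)-E(s)|\leq CL\big(\e(L)+R^{-\delta}+L/R\big).
\]
As all $\mu_j$ are positive, $\norm{\psi(t)}_{1/2}^2$ is comparable to $\la\Opw{h_\mu}\psi(t),\psi(t)\ra=E(t)+O(R)$. Summing over intervals of length $L$, we obtain
\[
\limsup_{t\to+\infty}t^{-1}\norm{U_v(t)}_{\cL(\cH^{1/2})}^2\leq C\big(\e(L)+R^{-\delta}+L/R\big),
\]
with $C$ independent of $L$ and $R$. Letting $R\to\infty$ and then $L\to\infty$ proves \eqref{slow} for $r=\frac12$. For other $r$, interpolate this with \eqref{upper}, taken at the index $0$ if $r<\frac12$ and at the index $r+1$ if $r>\frac12$.
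\end{proof}

\section{Proof of the main theorems}

\paragraph{Proof of Theorem \ref{thm:main} $(i)$.}
Let $\fb$ be given by Proposition \ref{prop:form}, and put $\cN:=\{u_0\in L^2:\fb(u_0)=0\}$. Since $\fb$ is bounded and nonnegative, $\cN$ is a closed subspace. By Proposition \ref{prop:form} $(ii)$, $\cN\cap\cH^r$ has infinite codimension in $\cH^r$.

Let $u_0\in\cH^r\setminus\cN$. The lower bound in \eqref{growth} follows from Proposition \ref{prop:form} $(i)$ for large $t$, and from the conservation of the $L^2$ norm for bounded $t$. The upper bound is \eqref{upper}. \qed

\paragraph{Proof of Theorem \ref{thm:main} $(ii)$.}
We prove the two properties separately.

\smallskip\noindent\underline{Open:}
We have $v_0(\varphi,z)=\lim_{\tau\to\infty}v(\varphi,\tau z)$, together with all derivatives in $z$. Hence
\[
\norm{\la v_0\ra}_{C^1(\Sp)}\leq C\sup_\varphi\wp^0_1(v(\varphi,\cdot)),\qquad\forall v\in\sX .
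\]
Let $v\in\sV$, put $p=\la v_0\ra$, and take $a,z_*,c$ as in \eqref{quant}. If $\tilde v\in\sX$ is close enough to $v$, then $\tilde p:=\la\tilde v_0\ra$ satisfies $|\tilde p-p|\leq c/2$ and $|\{\tilde p-p,a\}|\leq c$ everywhere. Let $z\in\cM$ satisfy $a(z)\geq0$ and $\tilde p(z)=\tilde p(z_*)$. Then $|p(z)-p(z_*)|\leq c$, so \eqref{quant} gives $\{\tilde p,a\}(z)\geq c$. Thus $\tilde v\in\sV$.

\smallskip\noindent\underline{Dense:}
If $k$ is as in \eqref{res}, then $k\in\Lambda$ and the point $(\sqrt{k_1},\dots,\sqrt{k_d})$ belongs to $\cM$. So $\cM\cap\Sp$ is compact and nonempty. Given $v\in\sX$, let $z_0$ maximize $p=\la v_0\ra$ on this set.

The orbit $Gz_0$ is a compact submanifold, so the squared distance to it is smooth nearby. Hence there is a real $G$-invariant $D\in\cP$ equal to $\dist(z/|z|,Gz_0)^2$ near $Gz_0$. For every $\e>0$, the point $z_0$ is a nondegenerate local maximum of $p-\e D$ on $\cM$.

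It remains to realize $D$ as a resonant average. Expand $D\circ\phi^\theta=\sum_kD_ke^{\im k\cdot\theta}$. The coefficients $D_k\in\cP$ decrease rapidly in $k$, and $\overline{D_k}=D_{-k}$. They vanish unless $e^{\im k\cdot\theta}=1$ for all $\theta\in G$, which by duality means $k\in\Lambda$. The group $\Lambda$ is free, so by working on a basis we find an additive map $\ell:\Lambda\to\Z^n$ with $\nu\cdot k+\omega\cdot\ell(k)=0$. Since $|\ell(k)|\leq C|k|$, the function
\[
\tilde D(\varphi,z):=\sum_{k\in\Lambda}D_k(z)\,e^{\im\ell(k)\cdot\varphi}
\]
belongs to $C^\infty(\T^n,\cP)$. It is real, and $\tilde D(\omega t,\phi^{\nu t}z)=D(z)$ for all $t$. The principal symbol of $v-\e\eta\tilde D$ therefore has resonant average $p-\e D$. By Proposition \ref{prop:escape}, $v-\e\eta\tilde D\in\sV$ for every $\e>0$. These symbols tend to $v$ as $\e\to0$. \qed

\paragraph{Proof of Theorem \ref{thm:main} $(iii)$.}
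Let $\Lambda_\R$ be the real span of $\Lambda$, and let $\Sigma:=\{I\in[0,\infty)^d:\sum_jI_j=1\}$. The set $\Lambda_\R\cap\Sigma$ is a polytope defined over $\Q$. If it were nonempty it would have a rational vertex. A positive integer multiple of that vertex would lie in $\Lambda\cap\N_0^d\setminus\{0\}$, which is a sum resonance.

So the compact convex set $\Sigma$ is disjoint from the subspace $\Lambda_\R$. By separation there is $\mu\perp\Lambda_\R$ with $\mu\cdot I>0$ on $\Sigma$. In other words $\mu\in\fg\cap(0,\infty)^d$. Since $\la v_0\ra$ is $G$-invariant, $\{\la v_0\ra,h_\mu\}\equiv0$, and Proposition \ref{prop:slow} applies. \qed

\paragraph{Proof of Theorem \ref{thm:universal}.}
Let $T:=2\pi/\omega$ and $\cU_v:=U_v(T)$. By Duhamel's formula, $v\mapsto\cU_v\in\cL(L^2)$ is continuous.

Suppose that $\cU_v$ has no eigenvalue. Wiener's theorem then shows that $|\la\cU_v^mu_0,g\ra|^2\to0$ in Ces\`aro mean, for all $u_0,g\in L^2$. Since $H_0^{-r}$ is compact, $\liminf_m\norm{\cU_v^mu_0}_{-r}=0$. The inequality $\norm{u_0}_0^2\leq\norm{\cU_v^mu_0}_r\norm{\cU_v^mu_0}_{-r}$ shows that every nonzero orbit is unbounded in $\cH^r$. It is therefore enough to prove that the symbols $v$ for which $\cU_v$ has no eigenvalue form a dense $G_\delta$ set.

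For a unit vector $g\in L^2$, let $\mathscr F_g$ be the set of $v\in\sX$ such that $\cU_v$ has a unit eigenvector $e$ with $|\la e,g\ra|\geq7/8$. Taking weak limits of eigenvectors, one sees that $\mathscr F_g$ is closed. As $g$ runs through a countable dense subset of the unit sphere, the union of the $\mathscr F_g$ is exactly the set of $v$ for which $\cU_v$ has an eigenvalue. Its complement is thus a $G_\delta$ set.

Let $\mathscr K\subset\sX$ be the Fr\'echet space of real symbols in $C^\kappa(\T,\sS(\R^{2d}))$. We claim that for all $v$ and $g$ there are arbitrarily small $\tilde v\in\mathscr K$ with $v+\tilde v\notin\mathscr F_g$. Granting this, each $\mathscr F_g$ is nowhere dense in each affine space $v+\mathscr K$, and density follows from Baire's theorem in $\mathscr K$.

By Lemma \ref{lem:circle}, every open arc of the unit circle has a nonzero spectral projector for $\cU_v$. The kernel of this projector meets $\sS(\R^d)$ in a proper closed subspace. Applying Baire's theorem in $\sS(\R^d)$ to a countable basis of arcs, we find a unit vector $g_1\in\sS(\R^d)$, with $\norm{g_1-g}_0\leq1/8$, whose spectral measure has full support.

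Let $P$ be the orthogonal projector onto $g_1$, and let $\beta\in C_c^\infty((0,T),\R)$ have integral $1$. Extend the operator $\beta(t)U_v(t)PU_v(t)^{-1}$ periodically from $[0,T]$. Since $t\mapsto U_v(t)g_1$ is $C^\kappa$ with values in $\sS$, this operator equals $\Opw{\tilde v(\omega t,\cdot)}$ for some $\tilde v\in\mathscr K$. Differentiating in $t$, one checks that
\[
U_{v+\lambda\tilde v}(t)=U_v(t)\exp\Big(-\im\lambda P\int_0^t\beta(s)\,\di s\Big),\qquad0\leq t\leq T .
\]
Hence $\cU_{v+\lambda\tilde v}=\cU_ve^{-\im\lambda P}$. By Lemma \ref{lem:rank}, $v+\lambda\tilde v\notin\mathscr F_g$ for some arbitrarily small $\lambda>0$. This proves the claim. \qed

\bigskip
We end by showing that Theorem \ref{thm:main} $(iii)$ is sharp.

\begin{lemma}\label{lem:sharp}
Let $n=1$, $\nu\in(0,\infty)^d$, $r>0$, and let $\e(t)>0$ tend to $0$ as $t\to+\infty$. There exist $\omega>0$ such that $(\nu,\omega)$ has no sum resonance, $v\in\sX$ and $u_0\in\sS$ with
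\[
\limsup_{t\to+\infty}\frac{\norm{U_v(t)u_0}_r}{\e(t)\,t^r}=\infty .
\]
\end{lemma}

\begin{proof}
Each $\omega$ in $\Omega:=\nu_1\Q\cap(0,\infty)$ gives a sum resonance. The proof of Theorem \ref{thm:main} $(ii)$ shows that the corresponding set $\sV_\omega$ meets the Fr\'echet space $\{\eta v_0:v_0\in C^\infty(\T,\cP)\text{ real}\}$ in an open dense set. By Baire's theorem we can choose $v$ in all the $\sV_\omega$, $\omega\in\Omega$, and then $u_0\in\sS$ outside all the corresponding subspaces $\cN_\omega$.

For $\omega>0$ let $u_\omega$ be the solution with these $v$ and $u_0$. For fixed $t$, $u_\omega(t)\in\cH^r$ is continuous in $\omega$. So the sets
\[
\{\omega>0:\ \norm{u_\omega(t)}_r>m\,\e(t)\,t^r\text{ for some }t>m\},\qquad m\in\N,
\]
are open. They contain $\Omega$ by \eqref{growth}, hence their intersection is residual in $(0,\infty)$. Only countably many $\omega$ give a sum resonance.
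\end{proof}

\appendix
\section{Technical results}

\subsection{The spectrum of the Floquet operator}

\begin{lemma}\label{lem:circle}
Under the assumptions of Theorem \ref{thm:universal}, the spectrum of $\cU_v=U_v(T)$ is the whole unit circle, for every $v\in\sX$.
\end{lemma}

\begin{proof}
Choose $j$ with $\nu_j/\omega\notin\Q$, so that $\zeta:=e^{-\im\nu_jT}$ is not a root of unity. Let $A:=\Opw{z_j(1+|z|^2)^{-1/2}}$. By Theorem \ref{thm:calc}, $e^{\im TH_\nu}Ae^{-\im TH_\nu}=\zeta A$, and $[W(t),A]$ is compact and norm continuous in $t$. Integrating in time, we see that $A$ commutes with the propagator of \eqref{eq2} up to a compact operator. Hence $A\,\cU_v^m-\zeta^m\cU_v^mA$ is compact for every $m\geq1$.

Let $g_R$ be the coherent state centred at $R$ times the $j$-th basis vector of $\C^d$. By Lemma \ref{lem:coh}, as $R\to\infty$ we have $g_R\rightharpoonup0$, $(A-1)g_R\to0$ and $(A^*-1)g_R\to0$. Therefore
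\[
\la\cU_v^mg_R,g_R\ra=\la A\,\cU_v^mg_R,g_R\ra+o(1)=\zeta^m\la\cU_v^mg_R,g_R\ra+o(1).
\]
As $\zeta^m\neq1$, these moments tend to $0$ for all $m\geq1$. So the spectral measures of the $g_R$ converge weakly to the normalized Lebesgue measure of the circle. They are all supported in the spectrum of $\cU_v$, which is closed.
\end{proof}

\subsection{Rank one perturbations}

The following is a unitary variant of the results of \cite{Gor,DMS}. We give a direct proof.

\begin{lemma}\label{lem:rank}
Let $\cU$ be unitary, let $g$ be a unit vector whose spectral measure $m_g$ has the whole circle as support, and let $P$ be the orthogonal projector onto $g$. There are arbitrarily small $\lambda>0$ for which $\cU e^{-\im\lambda P}$ has no unit eigenvector $e$ with $|\la e,g\ra|\geq3/4$.
\end{lemma}

\begin{proof}
Suppose that such an eigenvector $e_\lambda$, with eigenvalue $\zeta_\lambda$, exists for all $\lambda\in(0,\lambda_0]$, where $0<\lambda_0<\pi$. Since $2(3/4)^2>1$, Bessel's inequality shows that $\zeta_\lambda$ is uniquely determined. Taking weak limits, we see that $\lambda\mapsto\zeta_\lambda$ has a closed graph, so it is continuous.

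This map is also injective. Indeed, if $\zeta_\lambda=\zeta_{\lambda'}$, then
\[
\la e_\lambda,e_{\lambda'}\ra=\la e^{-\im(\lambda-\lambda')P}e_\lambda,e_{\lambda'}\ra=\la e_\lambda,e_{\lambda'}\ra+(e^{-\im(\lambda-\lambda')}-1)\la Pe_\lambda,e_{\lambda'}\ra,
\]
and $\la Pe_\lambda,e_{\lambda'}\ra\neq0$ forces $\lambda=\lambda'$. Thus $\Gamma:=\{\zeta_\lambda:\lambda_0/2\leq\lambda\leq\lambda_0\}$ is an arc of positive length.

The eigenvalue equation reads $(\cU-\zeta_\lambda)e_\lambda=c_\lambda\,\cU g$, with $c_\lambda=(1-e^{-\im\lambda})\la e_\lambda,g\ra$. On $[\lambda_0/2,\lambda_0]$ we have $|c_\lambda|\geq c_0>0$. Applying the spectral projector of $\cU$ on the set $\{|\zeta-\zeta_\lambda|\leq s\}$, we get
\[
c_0^2\,m_g(\{|\zeta-\zeta_\lambda|\leq s\})\leq s^2 .
\]
The arc $\Gamma$ is covered by $O(1/s)$ such sets. Letting $s\to0$ gives $m_g(\Gamma)=0$, which contradicts the assumption on the support.
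\end{proof}

\end{document}
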